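# Finding a Subdivision of a Planar Digraph With No Big Vertices Can Be NP-Complete

Claude

*Autonomous unpublished manuscript*

## Abstract

For a fixed digraph $F$, the $F$-Subdivision problem asks whether an input digraph contains a subdivision of $F$. A vertex is *big* if its in-degree or out-degree is at least 3, or if both are equal to 2. Seymour conjectured that $F$-Subdivision is solvable in polynomial time whenever $F$ is planar and has no big vertices (see Bang-Jensen, Havet and Maia [TCS '15]). The Directed Grid Theorem of Kawarabayashi and Kreutzer [STOC '15] confirms this when some cylindrical wall contains a subdivision of $F$.

We disprove the conjecture, assuming $\mathrm{P}\neq\mathrm{NP}$. More precisely:

- There is a strongly connected outerplanar digraph $F_0$, with 156 vertices and no big vertices, for which $F_0$-Subdivision is NP-complete.
- $F$-Subdivision is NP-complete for *every* digraph $F$ whose directed cycles branch three ways on three nested levels. In particular, this holds for every $F$ that contains a subdivision of $F_0$.

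The proof draws $F$ on a cylinder and replaces each crossing by an instance of the two disjoint paths problem. We construct hard instances for which the resulting digraph has no subdivision of $F$ if all the instances are infeasible. A hybrid argument then isolates a single crossing that decides the answer.

## 1 Introduction

Testing for a subdivision of a fixed graph is one of the basic problems of algorithmic graph theory. In undirected graphs it can be solved in polynomial time for every pattern, by the disjoint paths algorithm of Robertson and Seymour [14]. In a subdivision of a *digraph*, each arc is replaced by a directed path, and the corresponding tool is missing: Fortune, Hopcroft and Wyllie [5] proved that the following problem is NP-complete.

> **2-Linkage**
>
> *Input*: A digraph $D$ and four distinct vertices $s_1,t_1,s_2,t_2$.
>
> *Question*: Does $D$ contain an $s_1\leadsto t_1$ path and an $s_2\leadsto t_2$ path that are vertex-disjoint?

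They also classified the subdivision problem when the images of the vertices of the pattern are prescribed. For a fixed pattern, the problem is polynomial if the input is acyclic [5] or planar [15]. Fradkin and Seymour [6] gave a polynomial-time subdivision test for tournaments.

**The $F$-Subdivision Problem:** Bang-Jensen, Havet and Maia [2] began a systematic study of the version with arbitrary input and no prescribed vertices.

> **$F$-Subdivision**
>
> *Input*: A digraph $D$.
>
> *Question*: Is some subdigraph of $D$ a subdivision of $F$?

They found many polynomial cases and many NP-complete cases. Havet, Maia and Mohar [9] classified all but five of the patterns on four vertices. The hardness proofs in this line of work reduce from 2-Linkage and rely on *big* vertices, namely vertices $v$ with $d^+(v)\geq 3$, or $d^-(v)\geq 3$, or $d^+(v)=d^-(v)=2$. An instance of 2-Linkage may be assumed to have no big vertices, so the big vertices of $F$ can be forced into chosen positions. To our knowledge, no pattern without big vertices was known to be hard. The following conjecture is recorded in [2].

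**Conjecture (Seymour).** *If $F$ is a planar digraph with no big vertices, then $F$-Subdivision is solvable in polynomial time.*

The evidence for it comes from directed treewidth. The problem is polynomial on inputs of bounded directed treewidth [10, 1], and every digraph of large directed treewidth contains a large cylindrical wall [11]. Hence $F$-Subdivision is polynomial whenever some cylindrical wall contains a subdivision of $F$.

In undirected graphs, the analogous argument covers all planar patterns of maximum degree three. It does not prove the conjecture, because some planar digraphs do not occur in any cylindrical wall or grid (see, for example, [8]).

### 1.1 Our Results and Techniques

Our main result shows that the conjecture is false unless $\mathrm{P}=\mathrm{NP}$.

**Theorem 1.1.** *There is a strongly connected outerplanar digraph $F_0$, with 156 vertices and no big vertices, such that $F_0$-Subdivision is NP-complete.*

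We derive it from a general criterion that involves neither degrees nor planarity.

**Definition 1.2 (fork).** A *$0$-fork* is a strongly connected digraph that contains a directed cycle. An *$(h+1)$-fork* is a strongly connected digraph $S$ that contains three vertex-disjoint $h$-forks $S_1,S_2,S_3$ such that, for each $i$, the other two lie in a common strong component of $S-V(S_i)$.

**Theorem 1.3.** *If a digraph $F$ contains a $3$-fork as a subdigraph, then $F$-Subdivision is NP-complete.*

By induction on $h$, a subdivision of an $h$-fork is an $h$-fork. The digraph $F_0$ is a $3$-fork, so Theorem 1.3 applies to every digraph that contains a subdivision of $F_0$.

The main obstacle is that any reduction must produce no-instances that exclude $F$, while an arbitrary instance of 2-Linkage may contain a subdivision of $F$ regardless of its answer. In Section 2 we therefore prove that 2-Linkage is NP-hard on a restricted class of digraphs, which we call **coils**. A coil is drawn on a cylinder, all its arcs turn in the same direction, and all its crossings lie along one seam. The two paths must spiral through it in opposite directions, and this forces them to occupy every turn.

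In Section 3 we show that coils contain no $2$-fork. We then draw $F$ on a cylinder and replace every crossing by an infeasible coil, and show that the result contains no $3$-fork. In Section 4 we pass from this digraph to $F$ one crossing at a time, which gives the reduction.

The use of two oppositely directed paths that constrain each other goes back to [5]. Coils resemble the cylindrical walls with a single row of crosses that arise in the directed flat wall theorem of Giannopoulou, Kawarabayashi, Kreutzer and Kwon [7] (see also [8]). Kawarabayashi, Lorenz, Garlet Milani and Stegemann [12] proved a related hardness result for disjoint paths in digraphs with an excluded minor. Their instances are acyclic and have an unbounded number of terminals.

### 1.2 Notation

We write $[n]=\{1,\ldots,n\}$. Digraphs have no loops or parallel arcs, but may have cycles of length two. Paths, walks and cycles in digraphs are directed, and *disjoint* means vertex-disjoint. We write $u\to v$ for an arc and $u\leadsto v$ for a path. A digraph is planar or outerplanar if its underlying simple graph is. An instance of 2-Linkage is *feasible* if the two required paths exist.

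## 2 NP-Hardness of 2-Linkage on Coils

In Section 2.1 we put planar satisfiability into a convenient form. We construct coils in Section 2.2, and prove the two directions of the reduction in Sections 2.3 and 2.4.

### 2.1 The Wire Selection Problem

Picture $n$ *sites* on a horizontal line, joined by *wires* in the upper and lower half-planes.

> **Wire Selection**
>
> *Input*: Sites $1,\ldots,n$, and two sets of pairs of distinct sites, called the upper and the lower wires. Each site has between one and three *options*, with two linear orders on them, called the upper and the lower order. We require:
>
> - **(W1)** No two wires $\{a,b\},\{c,d\}$ of the same half satisfy $a<c<b<d$.
> - **(W2)** In each half, a site has at most one wire to a smaller site (its *left wire*) and at most one to a larger site (its *right wire*). A site with a wire has at least two options.
> - **(W3)** The two orders of a site disagree on at most one pair of options.
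> - **(W4)** Site 1 has no wire.
>
> In each half, the first option of a site in the order of that half *claims* its left wire, and the last option claims its right wire, if these wires exist.
>
> *Question*: Can one option be selected at each site so that no wire is claimed at both ends?

By (W2), an option claims at most one wire in each half.

**Lemma 2.1.** *Wire Selection is NP-hard.*

*Proof.* We use two known results.

- Satisfiability is NP-complete for formulas with a planar variable–clause incidence graph [13]. This remains true if every clause has two or three literals and every variable occurs in exactly three clauses, twice with one sign and once with the other [4].
- Every planar graph of maximum degree at most four has a two-page book embedding, which can be found in polynomial time [3]. This is a plane drawing with all vertices on a line and each edge in one of the two half-planes.

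Take such a formula and a two-page embedding of its incidence graph. At every vertex, mark one incident edge. At a variable, mark one of the two occurrences with the same sign. At a clause, mark any edge.

We redraw the graph inside a small disc around each vertex $v$. Draw one short leg leaving $v$ downwards and $\deg(v)-1$ legs leaving it upwards. If there are two upward legs, let one bend left and the other right, and let both cross the line next to $v$. Assign the marked edge to the downward leg, and assign the other edges to the other legs so that the cyclic orders agree. The legs can then be joined to their edges by disjoint curves inside the disc. There are finitely many local configurations, so these curves can be chosen to cross the line a bounded number of times.

The sites are the vertices and the points where edges cross the line. We call the latter *relays*. The wires are the pieces into which the relays cut the edges. We also add a leftmost site with one option and no wire. The other sites have the following options.

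- A clause or a relay has one option for each incident wire, and this option is to claim exactly that wire.
- A variable has one option for each truth value, and this option is to claim the wires of the occurrences that it falsifies.

It remains to realize these claims by orders. A site with two options has, in each half, either one wire, or a left and a right wire that are to be claimed by different options. So each of its orders can be chosen as required, and (W3) holds trivially. For a clause with three options, the upper order places the option of the lower wire in the middle. The lower order is obtained by swapping this option with its neighbour on the appropriate side. Thus (W1)–(W4) hold.

An edge with $r$ relays consists of $r+1$ wires, and each relay claims one of them. Hence, in a solution, the two ends of the edge do not both claim a wire of it. Conversely, if one end makes no such claim, every relay can claim its wire in the direction of that end, and there is no conflict. So the instance has a solution if and only if there is a truth assignment under which every clause can pick an occurrence that is not falsified. ∎

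### 2.2 Construction of the Coil

Let $I$ be an instance of Wire Selection with $n$ sites, and put $L=2n$. The *coil* $D(I)$ has *guards* $g_1,\ldots,g_{L+2}$. Its terminals are
$$s_1=g_1,\qquad t_1=g_{L+1},\qquad s_2=g_{L+2},\qquad t_2=g_2 .$$
It consists of $L$ *strands*. Strand $j\in[L]$ leads from $g_{\alpha(j)}$ to $g_{\beta(j)}$, where
$$(\alpha(j),\beta(j))=\begin{cases}(j,\,j+2)&\text{if $j$ is odd},\\ (j+2,\,j)&\text{if $j$ is even}.\end{cases}$$
Both $\alpha$ and $\beta$ are injective, and therefore
$$i+2\leq j\quad\Longrightarrow\quad \alpha(i)<\alpha(j)\ \text{ and }\ \beta(i)<\beta(j). \tag{1}$$

Strand $2i-1$ inherits the options and wires of site $i$. An even strand has one option and no wire. For every option $o$ we create a *seam arc* $u_o\to w_o$. The seam arcs of strand $j$ form the *bundle* $B_j$. Thus even bundles have one arc, and odd bundles have at most three.

**The lower half.** This part leads from the vertices $w_o$ to the guards. List the strands by increasing $\beta$, and call them *lanes* $1,\ldots,L$ in this order. The sites keep their relative order, so the lower wires join lanes without crossing.

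**Definition 2.2 (chain).** A *chain* is a connected component of the graph that the lower wires form on the lanes. Its *span* is the interval from its first lane to its last lane.

By (W2), a chain is a single lane or a sequence of wires running from left to right. By (W1), the spans of two chains are either disjoint, or one of them lies strictly between the ends of a single wire of the other chain.

For each chain $K$ and each lane $\ell$ in its span, create a vertex $z(K,\ell)$. For each lower wire $\omega$ joining lanes $a<b$, create $b-a$ *contacts* $c(\omega,a),\ldots,c(\omega,b-1)$. The contact $c(\omega,\ell)$ lies between lanes $\ell$ and $\ell+1$. The arcs are as follows.

1. Let $o$ be an option of a lane $\ell$ that belongs to the chain $K$. If $o$ claims no lower wire, add $w_o\to z(K,\ell)$. If it claims the lower wire $\omega$, add $w_o\to c\to z(K,\ell)$, where $c$ is the contact of $\omega$ next to lane $\ell$.
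2. Let $\ell$ lie strictly between the ends of a wire $\omega$ of the chain $K$. Among the chains whose span contains $\ell$ and is properly contained in that of $K$, let $K'$ have the largest span. (The chain to which $\ell$ belongs is a candidate.) Add the two paths
$$z(K',\ell)\to c(\omega,\ell-1)\to z(K,\ell)\qquad\text{and}\qquad z(K',\ell)\to c(\omega,\ell)\to z(K,\ell).$$
3. If lane $\ell$ is strand $j$, and $K$ is the outermost chain whose span contains $\ell$, add $z(K,\ell)\to g_{\beta(j)}$.

This digraph has a plane drawing in which every arc points upwards. Put the vertices $w_o$ of lane $\ell$ at height $0$, close to $(\ell,0)$ and in their lower order. If the span of $K$ has $m$ lanes, put $z(K,\ell)$ at $(\ell,2m)$, and put the contacts $c(\omega,\ell)$ of its wires at $(\ell+\frac12,2m-1)$. Put the guards at height $2L+1$.

Each lane is then a fan of paths followed by a sequence of diamonds and a final arc. It stays in its own vertical strip, and it meets the neighbouring lanes only at contacts. The fan has no crossing, because only the first option can use a contact on the left and only the last option can use one on the right.

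**The upper half.** Repeat the construction with the upper wires and upper orders, with $\alpha$ in place of $\beta$ and $u_o$ in place of $w_o$. Then reverse all its arcs and reflect the drawing vertically.

The two halves share only guards, and $D(I)$ has size $O(n^2)$. After stretching the two drawings horizontally to align the guards, we obtain the following picture.

**Remark 2.3.** Without its seam arcs, $D(I)$ has a plane drawing in a rectangle in which every arc points strictly upwards. In this drawing:

- the guards lie on the middle line, in the order of their indices;
- the tails of the seam arcs lie on the top side, ordered by $\alpha$ and, within a bundle, by the upper order;
- the heads of the seam arcs lie on the bottom side, ordered by $\beta$ and, within a bundle, by the lower order.

### 2.3 Wire Selection Has a Solution ⇒ the Coil Is Feasible

**Lemma 2.4.** *If $I$ has a solution, then $D(I)$ is feasible.*

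*Proof.* We route each strand $j$ from $g_{\alpha(j)}$ to $g_{\beta(j)}$ along its own lanes, through the seam arc of its selected option. For each wire $\omega$, fix an end at which it is not claimed. Every lane strictly between the ends of $\omega$ uses its contact of $\omega$ on the side facing that end. Then no contact is used twice, so the routes meet only in guards. The odd strands form a path $g_1\leadsto g_3\leadsto\cdots\leadsto g_{L+1}$, and the even strands form a disjoint path $g_{L+2}\leadsto g_L\leadsto\cdots\leadsto g_2$. ∎

### 2.4 The Coil Is Feasible ⇒ Wire Selection Has a Solution

Fix disjoint paths $P_1:s_1\leadsto t_1$ and $P_2:s_2\leadsto t_2$. A path can change lanes at a contact, so it might hope to skip some strands. The next lemma rules this out.

**Lemma 2.5 (no strand is skipped).** *$P_1\cup P_2$ contains exactly one arc of every bundle.*

*Proof.* Cut the two paths at the guards, and call the pieces *laps*. A lap passes through the upper half, one seam arc, and the lower half. Let $v_1<\cdots<v_r$ be the indices of the non-terminal guards on $P_1\cup P_2$. They lie in $\{3,\ldots,L\}$, so there are $r+2\leq L$ laps. It is therefore enough to show that every bundle is used.

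Strands $1$ and $L$ are the leftmost and rightmost lanes of the upper half, and neither has a wire. Hence they have no contact in that half. So the lap starting at $g_1$ uses $B_1$, and the lap starting at $g_{L+2}$ uses $B_L$.

Suppose that $B_j$ is not used, where $1<j<L$. Call a lap *early* if its bundle has index less than $j$, and *late* otherwise. The number $q$ of early laps satisfies $1\leq q\leq r+1$. By (1), the seam arcs of the early laps are to the left of those of the late laps, both on the top side and on the bottom side.

Within either half, the laps are disjoint upward curves, so they keep their left-to-right order. Thus the early laps have the $q$ leftmost starting guards and the $q$ leftmost ending guards. These are, respectively,
$$g_1,\,g_{v_1},\ldots,g_{v_{q-1}}\qquad\text{and}\qquad g_2,\,g_{v_1},\ldots,g_{v_{q-1}} .$$
So every early lap ends either at $g_2$ or at the start of an early lap. Since $P_1$ begins with an early lap, it never reaches $g_{L+1}$. This is a contradiction. ∎

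**Lemma 2.6.** *If $D(I)$ is feasible, then $I$ has a solution.*

*Proof.* Select the options whose seam arcs lie on $P_1\cup P_2$. By Lemma 2.5, this gives one option per site. We show that no lower wire is claimed at both ends. The argument for upper wires is the same with all arcs reversed.

The span of a chain $K$ has one *input* for each of its lanes $\ell$. If $\ell$ belongs to $K$, the input is the vertex $w_o$ of the selected option. Otherwise it is the vertex $z(K',\ell)$ from rule 2.

We claim that every vertex $z(K,\ell)$ lies on $P_1\cup P_2$, and prove this by induction on the number $m$ of lanes in the span of $K$. By the induction hypothesis and the choice of options, all $m$ inputs of $K$ lie on $P_1\cup P_2$. Each input is followed on its path by a vertex $z(K,\cdot)$, either directly or through one contact. Distinct inputs lead to distinct such vertices, since every vertex has at most one predecessor in $P_1\cup P_2$. There are only $m$ vertices $z(K,\cdot)$, so all of them are used. This proves the claim.

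Now let $\omega$ be a lower wire joining lanes $a<b$. The input of each of the $b-a-1$ lanes strictly between $a$ and $b$ is followed by a contact of $\omega$. If $\omega$ were claimed at both ends, the same would hold for the inputs of lanes $a$ and $b$. This requires $b-a+1$ distinct contacts, but $\omega$ has only $b-a$. ∎

## 3 Structural Lemmas for Forks

We first bound the depth of forks inside one coil, and then in a cylindrical arrangement of infeasible coils.

### 3.1 Coils Contain No 2-Fork

Consider the drawing of Remark 2.3, and let $C$ be a cycle of the coil. It must use a seam arc. Deleting its seam arcs leaves disjoint upward paths from the bottom side to the top side. Let $R(C)$ be the leftmost of these paths. It starts at the leftmost head, and ends at the leftmost tail, of the seam arcs of $C$.

Every vertex outside $R(C)$ is to the left or to the right of $R(C)$. If $C$ and $C'$ are disjoint cycles, then $R(C')$ lies entirely on one side of $R(C)$.

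**Definition 3.1 (rightward and leftward arcs).** An arc that is disjoint from $C$ is *rightward for $C$* if its tail is to the left of $R(C)$ and its head is to the right. It is *leftward for $C$* if its tail is to the right and its head is to the left.

By planarity, only seam arcs can be rightward or leftward.

**Lemma 3.2.** *Every cycle $C$ of a coil has at most one leftward arc or at most one rightward arc.*

*Proof.* Let $R(C)$ start at the head of an arc of $B_j$. Then every bundle $B_i$ used by $C$ has $\beta(i)\geq\beta(j)$. There are two cases.

**Case 1: $j$ is even.** Here $\beta(j)=j$. Every bundle $B_i$ used by $C$ has $i\geq j-1$, and hence $\alpha(i)\geq j-1$. So a leftward arc in a bundle $B_k$ must have $\alpha(k)\geq j-1$. Since $B_j$ has only one arc, it must also have $\beta(k)\leq j-1$. These inequalities force $k$ to be even and equal to $j-2$. The bundle $B_{j-2}$, if it exists, has one arc. Thus there is at most one leftward arc.

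**Case 2: $j$ is odd.** Here $\beta(j)=j+2$. Every bundle $B_i$ used by $C$ has $i=j$ or $i\geq j+2$. By (1), the path $R(C)$ also ends at the tail of an arc of $B_j$. So a rightward arc in a bundle $B_k$ must have $\alpha(k)\leq j$ and $\beta(k)\geq j+2$, which forces $k=j$.

If $C$ uses at least two arcs of $B_j$, then at most one arc of $B_j$ remains. If $C$ uses exactly one arc $e$ of $B_j$, then $R(C)$ runs from the head of $e$ to its tail. The upper and lower orders then disagree on the pair formed by $e$ and any rightward arc. By (W3), there is at most one such arc. ∎

**Lemma 3.3 (structural lemma for coils).** *No coil contains a $2$-fork.*

*Proof.* We first show that every $1$-fork $T$ in a coil contains a cycle $C$ together with a leftward and a rightward arc for $C$. Choose a cycle in each of the three $0$-forks of $T$, and let $C$ be the one for which $R(C)$ is in the middle. The other two cycles lie in a common strong component of $T-V(C)$. This component has vertices on both sides of $R(C)$, so it contains an arc of each kind.

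Now suppose that $S$ is a $2$-fork in a coil, with $1$-forks $S_1,S_2,S_3$. Choose a cycle $C_i$ in each $S_i$ as above, and number them so that $R(C_2)$ is in the middle. The strong component of $S-V(S_2)$ that contains $S_1$ and $S_3$ has vertices on both sides of $R(C_2)$. Hence it contains a leftward and a rightward arc for $C_2$. So does $S_2$, which is disjoint from this component. Thus $C_2$ has two arcs of each kind, contradicting Lemma 3.2. ∎

### 3.2 Hosts Built From Infeasible Coils Contain No 3-Fork

Let $F$ be any digraph. We draw it on the cylinder $(\mathbb{R}/\mathbb{Z})\times\mathbb{R}$, whose coordinates we call the *angle* and the *height*. Place the vertices at distinct angles. Draw each arc as a polygonal curve along which the angle strictly increases, by less than one full turn in total.

After a small perturbation, no arc passes through a vertex, and the interiors of the arcs meet in finitely many points. Each such point is a proper crossing of exactly two straight segments. Fix this drawing, and let $X$ be its set of crossings.

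A *gadget* is an instance of 2-Linkage. The *trivial gadget* consists of the two arcs $s_1\to t_1$ and $s_2\to t_2$.

**Definition 3.4 (host).** Let a gadget $D_p$ be given for each $p\in X$. The corresponding *host* is obtained from $F$ as follows. At each crossing $p$, cut the two arcs through $p$ and insert a disjoint copy of $D_p$. The first of these arcs now enters at $s_1$ and continues from $t_1$. The second enters at $s_2$ and continues from $t_2$. The arcs of the host that belong to no gadget are called *external*.

If all gadgets are trivial, then the host is a subdivision of $F$.

**Lemma 3.5.** *Let $G$ be a host in which all gadgets are infeasible. Let $C_1,C_2,C_3$ be disjoint cycles of $G$, each containing an external arc. Then for some $i$, the other two cycles lie in different strong components of $G-V(C_i)$.*

*Proof.* For a crossing $p$ at angle $\theta$, take the points of its two arcs at angles $\theta-\varepsilon$ and $\theta+\varepsilon$, where $\varepsilon$ is small. Label these four points by the corresponding terminals of $D_p$. They are the corners of a small convex quadrilateral whose diagonals are $s_1t_1$ and $s_2t_2$.

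Consider a cycle that contains an external arc, or a walk that begins and ends with external arcs. We associate with it a curve on the cylinder, called its *trace*. External arcs are traced as in the drawing of $F$, outside the quadrilaterals. A passage through a gadget from $s_a$ to $t_b$ is traced as the straight chord $s_at_b$. The angle strictly increases along every trace.

Two disjoint passages through the same gadget have different entrances and different exits. Their chords could therefore meet only if they were the two diagonals. This is impossible, because the gadget is infeasible.

It follows that the traces $\gamma_1,\gamma_2,\gamma_3$ of $C_1,C_2,C_3$ are pairwise disjoint simple closed curves. A simple closed curve of increasing angle goes around the cylinder exactly once, so the three traces are ordered by height. Say $\gamma_2$ is in the middle. Then it separates $\gamma_1$ from $\gamma_3$.

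Suppose that $C_1$ and $C_3$ lie in one strong component of $G-V(C_2)$. Then $G-V(C_2)$ has a walk that begins with an external arc of $C_1$ and ends with an external arc of $C_3$. Its trace joins $\gamma_1$ to $\gamma_3$. Its external arcs and its passages through gadgets are disjoint from those of $C_2$, so its trace avoids $\gamma_2$. This is a contradiction. ∎

**Lemma 3.6 (structural lemma for hosts).** *If all gadgets of a host $G$ are infeasible coils, then $G$ contains no $3$-fork.*

*Proof.* Suppose that $S$ is a $3$-fork in $G$, with $2$-forks $S_1,S_2,S_3$. If some $S_i$ had no external arc, it would lie inside one coil, contrary to Lemma 3.3. So each $S_i$ has an external arc. Since $S_i$ is strongly connected, it has a cycle $C_i$ through this arc. By the definition of a fork, for every $i$ the other two cycles lie in one strong component of $G-V(C_i)$. This contradicts Lemma 3.5. ∎

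## 4 NP-Completeness of $F$-Subdivision

We now combine Sections 2 and 3 to prove the two theorems from the introduction.

### 4.1 Proof of Theorem 1.3

**Theorem 1.3 (restated).** *If a digraph $F$ contains a $3$-fork as a subdigraph, then $F$-Subdivision is NP-complete.*

*Proof.* The problem is clearly in NP. We reduce from Wire Selection, which is NP-hard by Lemma 2.1. Fix a drawing of $F$ as in Section 3.2, with set of crossings $X$.

Call a set $Z\subseteq X$ *sufficient* if there is a host that contains a subdivision of $F$, has trivial gadgets at the crossings in $Z$, and has infeasible coils at all other crossings.

The set $X$ is sufficient. Every subdivision of $F$ contains a $3$-fork, so Lemma 3.6 shows that the empty set is not sufficient. Choose an inclusion-minimal sufficient set $Z$, a host $G$ that witnesses this, and a crossing $p\in Z$. The pair $(G,p)$ depends only on $F$, so it is a constant of the reduction.

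Given an instance $I$ of Wire Selection, let $G(I)$ be obtained from $G$ by replacing the trivial gadget at $p$ by the coil $D(I)$. This takes polynomial time.

- If $I$ has a solution, then $D(I)$ is feasible by Lemma 2.4. Its two paths can take the place of the two arcs of the trivial gadget. So $G(I)$ contains a subdivision of $G$, and hence a subdivision of $F$.
- If $I$ has no solution, then $D(I)$ is an infeasible coil by Lemma 2.6. If $G(I)$ contained a subdivision of $F$, then $Z\setminus\{p\}$ would be sufficient, contrary to the choice of $Z$.

Thus $I$ has a solution if and only if $G(I)$ contains a subdivision of $F$. ∎

### 4.2 Proof of Theorem 1.1

**Theorem 1.1 (restated).** *There is a strongly connected outerplanar digraph $F_0$, with 156 vertices and no big vertices, such that $F_0$-Subdivision is NP-complete.*

*Proof.* Let $T$ be the complete ternary tree of height 3, which has 40 nodes and 39 edges. Replace each node of degree $d$ by a directed cycle of length $2d$. Split the vertices of this cycle into $d$ pairs of consecutive vertices, one pair for each incident edge of $T$. If an edge of $T$ has the pairs $(a,a')$ and $(b,b')$ at its two ends, add the arcs $a\to b$ and $b'\to a'$. Call the resulting digraph $F_0$.

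It has $4\cdot 39=156$ vertices. Each vertex has one incoming and one outgoing arc on its cycle, and exactly one further arc. So no vertex is big.

The underlying graph is built from the polygons of the internal nodes and the quadrilaterals $abb'a'$. These are glued along edges in a tree-like manner, with each edge in at most two of them. Hence $F_0$ is outerplanar.

Every connected subgraph of $T$ corresponds to a strongly connected subdigraph of $F_0$, and a leaf corresponds to a $0$-fork. The subtree rooted at a node stays connected when the subtree of one child is removed. By induction, the subtree rooted at a node of height $h$ corresponds to an $h$-fork. So $F_0$ is a $3$-fork, and Theorem 1.3 applies. ∎

## 5 Conclusions

We showed that planarity and the absence of big vertices do not make $F$-Subdivision tractable unless $\mathrm{P}=\mathrm{NP}$, even for strongly connected outerplanar patterns. The hardness comes from the arrangement of the directed cycles of the pattern, and it holds for every pattern that contains a $3$-fork.

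A full classification remains open. Cylindrical walls contain no $1$-fork, so the natural next cases are the patterns that contain a $1$-fork but no $3$-fork. Bang-Jensen, Havet and Maia [2] also conjectured that every non-planar pattern is hard. Theorem 1.3 confirms this for patterns that contain a $3$-fork, but it gives no information about acyclic patterns.
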